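\documentclass[11pt]{amsproc}
\usepackage[british]{babel}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=red,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\RUC}{\mathrm{RUC}_{b}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\setlist{noitemsep}

\title{A short proof of the topological F\o lner criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Schneider and Thom that characterizes amenability of a Hausdorff topological group by means of finite sets which can be almost matched with their translates. The matchings are read off from one separation argument in $\ell^{1}$, with no use of the UEB topology or the marriage theorem, and the converse follows by iterating one averaging operator. As an application we recover the characterization of amenability by perturbed translations.
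\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By a theorem of F\o lner~\cite{folner}, a discrete group is amenable precisely when it has almost invariant finite subsets. Schneider and Thom~\cite[Theorem~4.5]{ST18}, continuing their work in~\cite{ST17}, found the counterpart of this fact for an arbitrary Hausdorff topological group: rather than asking a finite set $F$ to overlap with its translate $gF$, one asks that a large proportion of $F$ can be moved injectively into $gF$ by small displacements. They also showed that any fixed positive proportion suffices for amenability. The purpose of this note is to give a simpler proof of their theorem in its full strength.

The original proof first obtains almost invariant vectors in the group algebra, equipped with the UEB topology, by computing the dual of this locally convex space and separating convex sets in it. These vectors are approximated by averages over finite sets, and the matchings are then produced by the deficiency form of Hall's marriage theorem. The sufficiency of a fixed proportion rests on a double recursion involving a product of different vectors, rescaled pseudo-metrics and truncated test functions~\cite[Theorem~3.3]{ST18}. The criterion by almost invariant vectors has since been generalized by Pachl~\cite{pachl}, again in terms of the UEB topology, and by Rosendal~\cite{rosendal}, in terms of optimal transport. The latter work is the closest to ours. It yields tuples that are almost permuted by translations, even for certain unbounded metrics~\cite[Corollary~1.2]{rosendal}, and it relies on the duality between Arens--Eells and Lipschitz spaces, together with the Birkhoff--von Neumann theorem for turning transport plans into permutations.

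We make two changes. First, we build the small displacements into the convex set to which the separation theorem is applied. The separation then takes place in plain $\ell^{1}$, and a point of small norm in the convex set already describes the matchings: one only has to pair off equal terms in two lists. Hence neither a special topology nor any matching theorem is needed. Second, for the converse we pass to a limit \emph{before} improving the constant. This leaves a single mean, whose averaging operator contracts oscillations, and the recursion is replaced by taking powers of that operator. Apart from the Hahn--Banach and Banach--Alaoglu theorems, we only use the existence of invariant pseudo-metrics on topological groups.

The individual devices are classical. Separation in $\ell^{1}$ goes back to Day~\cite{day} and Namioka~\cite{namioka}, and the level set argument for discrete groups is Namioka's. The envelope in Lemma~\ref{lemma:envelope} is given by McShane's formula~\cite{mcshane}, familiar also from Kantorovich duality. Moving repeated points apart in a non-discrete group is taken from~\cite{ST17,ST18}. Improving a constant by convolution is the idea behind~\cite[Theorem~3.3]{ST18} (see also Moore~\cite{moore}), and contraction of the oscillation is a standard argument for Markov chains~\cite{dobrushin}.

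Section~\ref{section:means} fixes the notation. The two main arguments are given in Section~\ref{section:tuples}, and the F\o lner criterion (Theorem~\ref{theorem:folner}) is deduced from them in Section~\ref{section:folner}. In Section~\ref{section:perturbed} we derive the other principal result of~\cite{ST18}, on the approximation of left translations by amenable actions (Theorem~\ref{theorem:perturbed}).

\section{Uniformly continuous functions and means}\label{section:means}

Let $G$ be a topological group, with filter of identity neighborhoods $\mathscr{U}_{e}(G)$ and left translations $\lambda_{g} \colon x \mapsto gx$. All function spaces are real. For $f \in \ell^{\infty}(G)$ and $U \in \mathscr{U}_{e}(G)$, put
\begin{displaymath}
	\osc (f) \defeq \sup f - \inf f , \qquad \omega_{f}(U) \defeq \sup_{u \in U} \Vert f \circ \lambda_{u} - f \Vert_{\infty} .
\end{displaymath}
The functions $f \in \ell^{\infty}(G)$ with $\inf_{U} \omega_{f}(U) = 0$ form the space $\RUC(G)$ of bounded right-uniformly continuous functions, which is stable under $f \mapsto f \circ \lambda_{g}$ for each $g \in G$. A \emph{mean} on $\RUC(G)$, or on $\ell^{\infty}(X)$ for a set $X$, is a linear functional $m$ satisfying $\inf f \leq m(f) \leq \sup f$ for all $f$. An example is the average $\nu_{F}(f) \defeq \frac{1}{\vert F \vert} \sum_{x \in F} f(x)$ over a finite non-empty set $F$. By the Banach--Alaoglu theorem, every net of means has a weak-$\ast$ cluster point, which is again a mean. The group $G$ is \emph{amenable} if some mean $m$ on $\RUC(G)$ is \emph{invariant}, in the sense that $m(f \circ \lambda_{g}) = m(f)$ for all $f \in \RUC(G)$ and $g \in G$.

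We use the following textbook fact~\cite[Theorem~8.2]{HewittRoss}: for each $U \in \mathscr{U}_{e}(G)$ there is a continuous right-invariant pseudo-metric $d$ on $G$ with $\{ u \in G \mid d(u,e) < 1 \} \subseteq U$.

\begin{lem}\label{lemma:envelope}
For all $f \in \ell^{\infty}(G)$ and $U \in \mathscr{U}_{e}(G)$, there is $h \in \RUC(G)$ such that
\begin{displaymath}
	\forall x \in G \colon \quad \inf f(Ux) \leq h(x) \leq f(x) .
\end{displaymath}
\end{lem}

\begin{proof}
With $d$ as above, let $h(x) \defeq \inf_{y \in G} \bigl( f(y) + \osc (f) \, d(y,x) \bigr)$. Taking $y = x$ gives $h(x) \leq f(x)$. Every term in the infimum is at least $\inf f(Ux)$: this is clear for $y \in Ux$, while for $y \notin Ux$ we have $d(y,x) \geq 1$, so that the term is at least $\sup f$. Finally, $h$ is bounded and $\vert h(ux) - h(x) \vert \leq \osc (f) \, d(u,e)$ for all $u,x \in G$, whence $h \in \RUC(G)$.
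\end{proof}

\section{Amenability and almost invariant tuples}\label{section:tuples}

Our first proposition is the F\o lner condition with repetitions allowed. We write $[n] \defeq \{ 1,\ldots,n \}$, and $\delta_{x} \in \ell^{1}(G)$ denotes the indicator function of a point $x \in G$.

\begin{prop}\label{proposition:tuples}
Let $G$ be an amenable topological group, $E \subseteq G$ finite, $U \in \mathscr{U}_{e}(G)$, and $\epsilon > 0$. Then there are $n \geq 1$, points $x_{1},\ldots,x_{n} \in G$, subsets $D_{g} \subseteq [n]$ and injections $\sigma_{g} \colon D_{g} \to [n]$ $(g \in E)$ such that $\sum_{g \in E} (n - \vert D_{g} \vert) < \epsilon n$ and
\begin{equation}\label{equation:tuples}\tag{$\ast$}
	\forall g \in E \ \forall i \in D_{g} \colon \quad gx_{\sigma_{g}(i)} \in Ux_{i} .
\end{equation}
\end{prop}

\begin{proof}
In the Banach space $\ell^{1}(G)^{E}$, with the sum norm, consider the set
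\begin{displaymath}
	S \defeq \left\{ (\delta_{u_{g}x} - \delta_{gx})_{g \in E} \, \middle\vert \, x \in G, \ (u_{g})_{g \in E} \in U^{E} \right\} .
\end{displaymath}
We claim that $0$ lies in the closed convex hull of $S$. If not, the Hahn--Banach theorem provides $f_{g} \in \ell^{\infty}(G)$ $(g \in E)$ with $\sum_{g \in E} \bigl( f_{g}(u_{g}x) - f_{g}(gx) \bigr) \geq 1$ for all $x \in G$ and $(u_{g}) \in U^{E}$. Choose $h_{g} \in \RUC(G)$ for $f_{g}$ as in Lemma~\ref{lemma:envelope}. Since the $u_{g}$ vary independently,
\begin{displaymath}
	\sum_{g \in E} \bigl( h_{g}(x) - h_{g}(gx) \bigr) \, \geq \, \sum_{g \in E} \bigl( \inf f_{g}(Ux) - f_{g}(gx) \bigr) \, \geq \, 1
\end{displaymath}
for all $x \in G$. Applying an invariant mean yields $0 \geq 1$, which proves the claim.

Thus some convex combination of elements of $S$ has norm less than $\epsilon$, and its coefficients may be taken to be rational. Clearing denominators, we find $n \geq 1$, $x_{i} \in G$ and $u_{g,i} \in U$ $(g \in E, \, i \in [n])$ such that
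\begin{displaymath}
	\sum_{g \in E} \Vert a_{g} - b_{g} \Vert_{1} < \epsilon n , \qquad \text{where} \quad a_{g} \defeq \sum_{i=1}^{n} \delta_{u_{g,i}x_{i}} , \quad b_{g} \defeq \sum_{j=1}^{n} \delta_{gx_{j}} .
\end{displaymath}
Fix $g \in E$. For each $y \in G$, there are $a_{g}(y)$ indices $i$ with $u_{g,i}x_{i} = y$ and $b_{g}(y)$ indices $j$ with $gx_{j} = y$. Pair off as many of the former as possible with the latter. This defines an injection $\sigma_{g} \colon D_{g} \to [n], \, i \mapsto j$ satisfying~\eqref{equation:tuples}, and
\begin{displaymath}
	n - \vert D_{g} \vert \, = \, \sum_{y \in G} \max \{ a_{g}(y) - b_{g}(y), 0 \} \, \leq \, \Vert a_{g} - b_{g} \Vert_{1} . \qedhere
\end{displaymath}
\end{proof}

In the opposite direction, a weak form of invariance of one mean already forces amenability.

\begin{prop}\label{proposition:contraction}
Let $G$ be a topological group, $m$ a mean on $\RUC(G)$, and $c \in [0,1)$. If $m(f \circ \lambda_{g}) - m(f) \leq c \osc (f)$ for all $f \in \RUC(G)$ and $g \in G$, then $G$ is amenable.
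\end{prop}

\begin{proof}
For $f \in \RUC(G)$ and $x \in G$, let $(Tf)(x) \defeq m(f \circ \lambda_{x})$. Then $T$ is linear,
\begin{displaymath}
	\inf f \leq Tf \leq \sup f , \qquad T(f \circ \lambda_{g}) = (Tf) \circ \lambda_{g} \quad (g \in G) .
\end{displaymath}
It follows that $\omega_{Tf} \leq \omega_{f}$, so $T$ maps $\RUC(G)$ into itself. The hypothesis, applied to $f \circ \lambda_{x}$ and $g = x^{-1}y$, gives $(Tf)(y) - (Tf)(x) \leq c \osc (f)$ for all $x,y \in G$, that is, $\osc (Tf) \leq c \osc (f)$. Hence the intervals $[\inf T^{k}f, \sup T^{k}f]$ $(k \geq 0)$ are nested and shrink to a point, and $T^{k}f$ converges uniformly to a constant $M(f)$. By the displayed properties of $T$, the linear functional $M$ is an invariant mean.
\end{proof}

\section{F\o lner sets}\label{section:folner}

We can now prove the criterion of Schneider and Thom, which is phrased in the following terms.

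\begin{definition}
Let $A$ and $B$ be finite subsets of a topological group $G$ and let $U \in \mathscr{U}_{e}(G)$. A \emph{$U$-matching} from $A$ to $B$ is an injection $\phi \colon D \to B$, defined on a subset $D \subseteq A$, such that $\phi (x) \in Ux$ for each $x \in D$. The largest possible value of $\vert D \vert$ is denoted by $\mu (A,B,U)$.
\end{definition}

\begin{thm}[{\cite[Theorem~4.5]{ST18}}]\label{theorem:folner}
For a Hausdorff topological group $G$ and $\theta \in (0,1)$, consider the following condition.
\begin{enumerate}
	\item[$(\mathrm{F}_{\theta})$] Given a finite set $E \subseteq G$ and $U \in \mathscr{U}_{e}(G)$, one can find a finite non-empty set $F \subseteq G$ with $\mu (F,gF,U) \geq \theta \vert F \vert$ for all $g \in E$.
\end{enumerate}
Then these statements are equivalent.
\begin{enumerate}
	\item[$(1)$] $G$ is amenable.
	\item[$(2)$] $(\mathrm{F}_{\theta})$ holds for every $\theta \in (0,1)$.
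	\item[$(3)$] $(\mathrm{F}_{\theta})$ holds for some $\theta \in (0,1)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Longrightarrow$(2). Let $\theta$, $E$ and $U$ be given. Shrinking $U$, we may assume that $U$ is open, and that $U = \{ e \}$ if $G$ is discrete. Apply Proposition~\ref{proposition:tuples} with $\epsilon \defeq 1 - \theta$. It remains to remove repetitions from the tuple $(x_{1},\ldots,x_{n})$.

If $G$ is not discrete, then its non-empty open subsets are infinite. For fixed $(\sigma_{g})_{g \in E}$, the tuples satisfying~\eqref{equation:tuples} form a non-empty open subset of $G^{n}$. Choosing the entries successively in an open box inside this set, we may therefore take $x_{1},\ldots,x_{n}$ to be distinct. Let $F \defeq \{ x_{1},\ldots,x_{n} \}$. For each $g \in E$, the map $x_{i} \mapsto gx_{\sigma_{g}(i)}$ $(i \in D_{g})$ is a $U$-matching from $F$ to $gF$, and $\vert D_{g} \vert \geq \theta \vert F \vert$.

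If $G$ is discrete, then $gx_{\sigma_{g}(i)} = x_{i}$ for $i \in D_{g}$. Let $a \defeq \sum_{i} \delta_{x_{i}}$ and $F_{k} \defeq \{ y \in G \mid a(y) \geq k \}$ for $k \geq 1$. Then $n = \sum_{k} \vert F_{k} \vert$ and $\vert D_{g} \vert \leq \sum_{y} \min \{ a(y), a(g^{-1}y) \} = \sum_{k} \vert F_{k} \cap gF_{k} \vert$, so that
\begin{displaymath}
	\sum_{k} \sum_{g \in E} \vert F_{k} \setminus gF_{k} \vert \, \leq \, \sum_{g \in E} (n - \vert D_{g} \vert) \, < \, \epsilon \sum_{k} \vert F_{k} \vert .
\end{displaymath}
Hence some $F = F_{k}$ satisfies $\sum_{g \in E} \vert F \setminus gF \vert < \epsilon \vert F \vert$. This set is non-empty, and $\mu (F,gF,U) = \vert F \cap gF \vert \geq \theta \vert F \vert$ for all $g \in E$.

(2)$\Longrightarrow$(3). There is nothing to prove.

(3)$\Longrightarrow$(1). Assume $(\mathrm{F}_{\theta})$, and choose a corresponding set $F = F(E,U)$ for every pair $(E,U)$. For $g \in E$, extend a largest $U$-matching from $F$ to $gF$ to a bijection $\phi \colon F \to gF$. Then every $f \in \RUC(G)$ satisfies
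\begin{displaymath}
	\nu_{F}(f \circ \lambda_{g}) - \nu_{F}(f) \, = \, \frac{1}{\vert F \vert} \sum_{x \in F} \bigl( f(\phi (x)) - f(x) \bigr) \, \leq \, \omega_{f}(U) + (1 - \theta) \osc (f) .
\end{displaymath}
Direct the pairs $(E,U)$ by letting $E$ increase and $U$ decrease. Any cluster point of the net of means $\nu_{F(E,U)}$ then satisfies the hypothesis of Proposition~\ref{proposition:contraction} with $c = 1 - \theta$.
\end{proof}

\begin{remark}\label{remark:disjoint}
If $G$ is amenable and not discrete, then in the proof above we may choose each $x_{i}$ outside the finite set $(E \cup E^{-1} \cup \{ e \}) \{ x_{1},\ldots,x_{i-1} \}$. The resulting set $F$ has the additional property that $F \cap gF = \emptyset$ for all $g \in E \setminus \{ e \}$.
\end{remark}

\section{Perturbed translations}\label{section:perturbed}

A group of permutations of a set $X$ \emph{acts amenably} if it preserves a mean on $\ell^{\infty}(X)$. For a topological group $G$ and $U \in \mathscr{U}_{e}(G)$, let $\mathscr{N}_{G}(U)$ be the set of all maps $\alpha \colon G \to \Sym (G)$ such that $\alpha (g)(x) \in Ugx$ for all $g,x \in G$. We write $\Gamma (\alpha)$ for the group generated by the image of $\alpha$, and $\Gamma_{U}(G)$ for the group generated by the permutations
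\begin{displaymath}
	\gamma_{g} \colon (x,\alpha) \mapsto (\alpha (g)(x),\alpha) \qquad (g \in G)
\end{displaymath}
of $G \times \mathscr{N}_{G}(U)$. The construction of $\alpha$ in the next proof is that of Schneider and Thom, shortened by Remark~\ref{remark:disjoint}. For the converse we argue directly with means.

\begin{thm}[{\cite[Theorem~5.3]{ST18}}]\label{theorem:perturbed}
For a Hausdorff topological group $G$, these statements are equivalent.
\begin{enumerate}
	\item[$(1)$] $G$ is amenable.
	\item[$(2)$] Each of the sets $\mathscr{N}_{G}(U)$, $U \in \mathscr{U}_{e}(G)$, contains some $\alpha$ for which $\Gamma (\alpha)$ acts amenably on $G$.
	\item[$(3)$] Each of the groups $\Gamma_{U}(G)$, $U \in \mathscr{U}_{e}(G)$, acts amenably on $G \times \mathscr{N}_{G}(U)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Longrightarrow$(2). If $G$ is discrete, take $\alpha (g) \defeq \lambda_{g}$. Otherwise $G$ is infinite, and the set $I$ of finite subsets of $G$ containing $e$ has cardinality $\vert G \vert$. We may assume that $U = U^{-1}$. For each $E \in I$, Theorem~\ref{theorem:folner} and Remark~\ref{remark:disjoint} provide a finite non-empty set $F_{E}$ and $U$-matchings $\phi_{E,g} \colon D_{E,g} \to gF_{E}$ from $F_{E}$ to $gF_{E}$ such that
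\begin{displaymath}
	\forall g \in E \setminus \{ e \} \colon \quad F_{E} \cap gF_{E} = \emptyset , \qquad \vert D_{E,g} \vert \geq \tfrac{\vert E \vert}{\vert E \vert + 1} \vert F_{E} \vert .
\end{displaymath}
Any right translate $F_{E}z$ admits such matchings too, so we can make the sets $EF_{E}$ $(E \in I)$ pairwise disjoint. Indeed, well-order $I$ so that every element has fewer than $\vert G \vert$ predecessors, and proceed recursively. At stage $E$, the union $B$ of the earlier sets $E'F_{E'}$ has cardinality less than $\vert G \vert$. Hence there is $z \in G \setminus (EF_{E})^{-1}B$, and we replace $F_{E}$ by $F_{E}z$.

For fixed $g \ne e$, the pairs $\{ x, \phi_{E,g}(x) \}$ with $g \in E \in I$ and $x \in D_{E,g}$ are now mutually disjoint. Let $\psi_{g} \in \Sym (G)$ swap the two points of each pair and fix all other points, and let $\psi_{e}$ be the identity. Since $U = U^{-1}$, the map $\alpha \colon g \mapsto \psi_{g} \circ \lambda_{g}$ belongs to $\mathscr{N}_{G}(U)$. Moreover, $\alpha (g)(F_{E}) = \psi_{g}(gF_{E}) \supseteq D_{E,g}$ for $g \in E \setminus \{ e \}$, and therefore
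\begin{displaymath}
	\forall g \in E \ \forall f \in \ell^{\infty}(G) \colon \quad \vert \nu_{F_{E}}(f \circ \alpha (g)) - \nu_{F_{E}}(f) \vert \leq \frac{\osc (f)}{\vert E \vert + 1} .
\end{displaymath}
With $I$ directed by inclusion, any cluster point of $(\nu_{F_{E}})_{E \in I}$ is thus a $\Gamma (\alpha)$-invariant mean on $\ell^{\infty}(G)$.

(2)$\Longrightarrow$(3). Push a $\Gamma (\alpha)$-invariant mean forward along the map $x \mapsto (x,\alpha)$.

(3)$\Longrightarrow$(1). For $U \in \mathscr{U}_{e}(G)$, let $p \colon G \times \mathscr{N}_{G}(U) \to G$ be the projection, and let $m_{U}$ be the push-forward along $p$ of a $\Gamma_{U}(G)$-invariant mean. For $f \in \RUC(G)$ and $g \in G$, we have $\Vert f \circ p \circ \gamma_{g} - f \circ \lambda_{g} \circ p \Vert_{\infty} \leq \omega_{f}(U)$, and hence $\vert m_{U}(f) - m_{U}(f \circ \lambda_{g}) \vert \leq \omega_{f}(U)$. As $U$ decreases, any cluster point of the means $m_{U}$ is therefore invariant on $\RUC(G)$.
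\end{proof}

\end{document}
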